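# Sharp limits on the effects of noise on a planar oscillator: Counter rotation and multistability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Additive noise can stop a limit cycle oscillator, turn it backward, or make it appear bistable. These effects have been analyzed in particular models by phase reduction. We determine how far they can go for any smooth planar vector field at any noise strength. The stationary density at a point and the mean rotation rate about that point are jointly confined to a convex set fixed by the divergence and vorticity of the field. Every interior point of this set that corresponds to a positive density is attained by an oscillator with a single limit cycle. The same argument bounds the total prominence of the peaks of the density, with a constant that is optimal for any number of peaks. Lastly, we prove that noise can stop and reverse the FitzHugh–Nagumo oscillator if and only if the noises in its two variables are negatively correlated.

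---

Limit cycles are the standard description of self-sustained rhythms, and most such rhythms are noisy. For weak noise the dynamics reduce to an equation for the phase, which predicts a small shift of the mean frequency [1,2]. This prediction has been proved in the limit of vanishing noise [3]. At finite noise the frequency can be written as an ergodic average [4], but the measure in that average is rarely known.

Newby and Schwemmer [5] discovered that moderate noise can do much more than shift the frequency. In radially symmetric models with a strongly attracting cycle, they found arrest, counter rotation and bistability. They also observed bistability in simulations of the FitzHugh–Nagumo (FHN) model. A sequel [6] analyzed the direction and rate of switching in the symmetric models. Both studies rest on phase reduction and simulation, and they leave open which oscillators can show these effects and how large the effects can be.

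The closest general results concern stationary currents. Mendler and Drossel [7] related the sense of rotation near an extremum of the density to the curl of the drift. Teitsworth and Neu [8] described planar currents by a stream function whose sign gives their orientation. Vorticity has also been used to bound dissipation [9], and the isoperimetric inequality to bound circulation in jump processes [10]. We use the stream function together with Talenti's level-set method [11], which was applied to diffusions with incompressible drift in [12]. Our contribution is a sharp joint constraint on rotation and density, its converse, and its consequences for oscillators. None of these requires weak noise, strong attraction, symmetry or a phase reduction.

We first derive the constraint. We then show that it is optimal, using radially symmetric oscillators for counter rotation and oscillators with broken symmetry for multistability. Finally, we allow correlated noise and treat the FHN model.

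Consider the following system in the complex coordinate $z=x+iy=\rho e^{i\theta}$:

$$
\dot z=b(z)+\sigma\,[\xi_x(t)+i\xi_y(t)],\tag{1}
$$

where $b=b_x+ib_y$ is smooth, $\sigma>0$, and $\xi_x,\xi_y$ are independent standard white noises. We assume only that (1) has a stationary probability density $p$ with $\langle|b|^2\rangle<\infty$, where brackets denote the stationary mean. In all our examples, $b$ grows polynomially and $b\cdot\nabla Q\le C-Q/C$ for some positive definite quadratic form $Q$ and constant $C>0$. This guarantees the assumption and makes all moments finite.

It is known [13,14] that $p$ is then smooth, positive, unique and ergodic, and that

$$
\nabla\cdot(bp)=\frac{\sigma^2}{2}\Delta p,\qquad \int\frac{|\nabla p|^2}{p}\le\frac{4}{\sigma^4}\langle|b|^2\rangle .\tag{2}
$$

In particular, $\nabla p$ is integrable. We will also use two standard estimates for nonnegative solutions of uniformly elliptic divergence-form equations with bounded coefficients [15, Theorems 8.20 and 8.22]. On a compact subset of a connected domain, the maximum is at most a constant times the minimum (Harnack's inequality), and the solution obeys a Hölder bound. The constants depend only on the domains, the ellipticity and the coefficient bounds.

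Let $\partial=(\partial_x-i\partial_y)/2$ and $\bar\partial=(\partial_x+i\partial_y)/2$. We compare a local property of the deterministic field with a global property of the noisy system:

$$
\lambda(z)\equiv\partial b=\tfrac12(\nabla\cdot b+i\zeta),\qquad
\Lambda(z)\equiv\int\frac{b(z')\,p(z')}{z'-z}\,d^2z' .\tag{3}
$$

Here $\zeta=\partial_xb_y-\partial_yb_x$ is the vorticity.

The imaginary part $\Omega(z)\equiv\operatorname{Im}\Lambda(z)$ is the mean angular velocity about the point $z$. There is no Ito correction, because the angle is harmonic. To measure $\Omega$ on a single trajectory, average the differential of the angle over centers in a small disk about $z$, with a smooth radial weight. The averaged form is unchanged outside the disk, and it is bounded and divergence free. By the ergodic theorem, its integral along the trajectory grows almost surely at the weighted mean of $\Omega$ over the disk. For a counterclockwise cycle around $z$, *arrest* means $\Omega(z)=0$ and *counter rotation* means $\Omega(z)<0$.

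The real part of $\Lambda$ measures the density. Since $1/(\pi z)$ is the fundamental solution of $\bar\partial$, the function $\Lambda$ is smooth and

$$
\bar\partial\Lambda=-\pi bp .\tag{4}
$$

Applying $4\partial$ and using (2) shows that $\operatorname{Re}\Lambda+\pi\sigma^2p$ is harmonic. By Fubini's theorem, the integral of $|\Lambda|$ over any disk of radius $R$ is at most $2\pi R\langle|b|\rangle$. The disk averages of this harmonic function therefore tend to zero as $R\to\infty$, so it vanishes. Together with (4), this gives

$$
\Lambda=-\pi\sigma^2p+i\Omega,\qquad 
bp-\frac{\sigma^2}{2}\nabla p=\frac{1}{2\pi}(\partial_y\Omega,\,-\partial_x\Omega).\tag{5}
$$

Thus $\Omega/2\pi$ is the stream function of the stationary current, and $\nabla\Lambda$ is integrable.

Our main result is that, *for every point $z$ and every noise strength $\sigma$,*

$$
\boxed{\;-\pi\sigma^2p(z)+i\Omega(z)\in\overline{\operatorname{conv}}\big(\{0\}\cup\lambda(\mathbb C)\big).\;}\tag{6}
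$$

The closed convex hull on the right does not depend on the noise.

We prove a stronger statement. Fix a complex number $u$ with $|u|=1$, and set

$$
\bar u\Lambda=H+i\tilde H,\qquad q=\operatorname{Re}(\bar u\lambda),
$$

with $H$ and $\tilde H$ real. Let $h_0\ge0$, and let $U$ be a union of connected components of $\{H>h_0\}$. Let $n(h)$ be the number of components of $\{H>h\}$ in $U$, and let $M\ge0$ be any upper bound for $q$ on the convex hull of $U$. *Then*

$$
\int_{h_0}^\infty n(h)\,dh\le M\int_Up .\tag{7}
$$

To see that (7) implies (6), take $h_0=0$, $U=\{H>0\}$ and $M=\max(0,\sup q)$. If $H(z)>0$, then $n(h)\ge1$ for $0<h<H(z)$, so $H(z)\le M$. This holds for every $u$, and a closed convex set is the intersection of its supporting half-planes.

To prove (7), we first check that every component of $\{H>h\}$ is bounded when $h>0$. The maximum of $|\Lambda|$ on the circle $|z|=R$ is at most

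$$
\oint_{|z|=R}\Big(|\nabla\Lambda|+\frac{|\Lambda|}{2\pi R}\Big)\,dl .
$$

By the two integrability bounds above, the average of this quantity over $k\le R\le2k$ tends to zero as $k\to\infty$. Hence there are arbitrarily large circles on which $H<h$, which proves the claim.

By Sard's theorem, almost every $h>h_0$ is a regular value of $H$. For such $h$, each component of $\{H>h\}$ in $U$ has as its outer boundary a smooth Jordan curve $\Gamma\subset U$. Different components have different outer boundaries. Let $L$ be the length of $\Gamma$, $D$ the region it encloses, and $e$ its outward unit normal, viewed as a complex number. On $\Gamma$ we have $H=h$ and $\partial_eH=-|\nabla H|$.

Measure arclength $l$ counterclockwise, so that $2\bar\partial=e(\partial_e+i\partial_l)$. The divergence theorem and (4) give

$$
2\int_D\lambda=\oint_\Gamma\bar e\,b\,dl=-\frac1{2\pi}\oint_\Gamma\frac{\partial_e\Lambda+i\partial_l\Lambda}{p}\,dl .\tag{8}
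$$

Multiplying by $\bar u$ and taking real parts yields

$$
4\pi\int_Dq=\oint_\Gamma\frac{|\nabla H|}{p}\,dl+\oint_\Gamma\frac{\partial_l\tilde H}{p}\,dl .\tag{9}
$$

The key point is that the last integral vanishes. Indeed, (5) gives $-\pi\sigma^2p=H\operatorname{Re}u-\tilde H\operatorname{Im}u$, and $H$ is constant on $\Gamma$. If $\operatorname{Im}u\ne0$, the integrand is therefore a constant multiple of $\partial_l\ln p$. If $\operatorname{Im}u=0$, then $p$ is constant on $\Gamma$ and the integrand is a constant multiple of $\partial_l\tilde H$. In both cases it integrates to zero around $\Gamma$.

Since $D$ lies in the convex hull of $U$, the isoperimetric inequality now gives

$$
0<\oint_\Gamma\frac{|\nabla H|}{p}\,dl=4\pi\int_Dq\le4\pi M|D|\le ML^2 .\tag{10}
$$

If $M=0$, no such curve can exist, and (7) is trivial. Otherwise, the Cauchy–Schwarz inequality gives

$$
\oint_\Gamma\frac{p}{|\nabla H|}\,dl\;\ge\; L^2\Big/\oint_\Gamma\frac{|\nabla H|}{p}\,dl\;\ge\;\frac1M .\tag{11}
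$$

Summing over components and using the coarea formula, we obtain

$$
\int_Up\;\ge\;\int_{h_0}^\infty dh\int_{U\cap\{H=h\}}\frac{p}{|\nabla H|}\,dl\;\ge\;\frac1M\int_{h_0}^\infty n(h)\,dh,\tag{12}
$$

which proves (7).

The proof also constrains equality. Suppose that $H(z)=\sup q=M>0$ at some point. Then (12), with $h_0=0$ and $U=\{H>0\}$, is a chain of equalities. It follows that $U$ has probability one and is dense. Moreover, (10) and (11) are equalities for almost every $h\in(0,M)$, so $q=M$ on each of the corresponding regions $D$. These regions cover $U$, and hence $q\equiv M$.

Taking $u=\pm i$ gives a speed limit for rotation. *If $-\zeta_-\le\zeta\le\zeta_+$ with $\zeta_\pm\ge0$, then at every noise strength*

$$
-\tfrac12\zeta_-\le\Omega(z)\le\tfrac12\zeta_+ .\tag{13}
$$

*If $\zeta\ge0$ and $\zeta\not\equiv0$, then $\Omega>0$ everywhere.* For the last assertion, divide the second equation in (5) by $p$ and take the curl. This gives $-\nabla\cdot(p^{-1}\nabla\Omega)=2\pi\zeta$, and the strong maximum principle applies to $\Omega\ge0$.

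Arrest and counter rotation therefore require a region of negative vorticity. The anti-rotating model of [5] has one. Its angular velocity is $\omega[1+\gamma c(1-\rho)^2]$ with $\omega,\gamma>0$ and $c<0$, so its vorticity is $2\omega[1+\gamma c(1-\rho)(1-2\rho)]$.

Other choices of $u$ tie the rotation to the density. For the Stuart–Landau oscillator $b=z[i\omega+\gamma(1+ic)(1-|z|^2)]$, with $\omega,\gamma>0$, one finds $\operatorname{Im}\lambda-c\operatorname{Re}\lambda\equiv\omega$. Hence

$$
0\le\Omega(z)+\pi c\,\sigma^2p(z)\le\omega .\tag{14}
$$

The upper bound is attained at the origin, because $\Lambda(0)=i\omega+\gamma(1+ic)\langle1-|z|^2\rangle$. Adding a resonant forcing term proportional to $1$, $\bar z$ or $\bar z^2$ destroys the radial symmetry but does not change $\lambda$, so (14) still holds.

We now show that (6) cannot be improved, even among oscillators with a single limit cycle. If $D$ is the region inside a counterclockwise cycle, the first equality in (8) shows that the mean of $\lambda$ over $D$ is $i\oint|b|\,dl/(2|D|)$. The hull in (6) must therefore meet the positive imaginary axis. Also, $\operatorname{Re}\Lambda<0$ by (5). Apart from boundary cases, there are no other restrictions.

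*Let $K$ be a closed convex set that contains $0$ and has a point $i\omega$, $\omega>0$, in its interior. Let $\Lambda_*$ be an interior point of $K$ with $\operatorname{Re}\Lambda_*<0$, and let $\sigma>0$. Then there is a smooth field with $\lambda(\mathbb C)\subset K$ and $\Lambda(0)=\Lambda_*$, whose nonzero deterministic orbits all converge to one counterclockwise limit cycle of frequency $\omega$.*

For the proof, take a radially symmetric field $b=zg(s)$ with $s=|z|^2$, so that $\lambda=(sg)'$. Choose a closed disk $B\subset K$ centered at $\Lambda_*$ and lying in the open left half-plane. Choose $\delta>0$ such that the segment $i\omega+[-5\delta,\delta]$ lies in $K$. Let $\chi$ increase smoothly from $0$ on $s\le2$ to $1$ on $s\ge3$. For $w\in B$, define

$$
\lambda(s)=(1-\chi)\,[i\omega+\delta(1-2s)]+\chi w,\qquad g(s)=\frac1s\int_0^s\lambda(s')\,ds' .\tag{15}
$$

By convexity, $\lambda$ takes its values in $K$. We have $g=i\omega+\delta(1-s)$ for $s\le2$, and $\operatorname{Re}g<0$ for all $s>1$. The unit circle is thus a limit cycle of frequency $\omega$ that attracts every nonzero orbit.

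The stationary density of $s$ is proportional to $\exp(\sigma^{-2}\int_0^s\operatorname{Re}g)$, and $\Lambda(0)=\langle g\rangle$. For $\sigma\ge1$ this exponential is bounded, and its integral is at least $\sigma^2/C$. Here and below, $C$ denotes positive constants that do not depend on $\sigma$; in this construction they are also uniform in $w\in B$. The density of $s$ is therefore at most $C/\sigma^2$. Since $|g-w|\le C/(1+s)$, splitting the average at $s=\sigma$ gives $|\langle g\rangle-w|\le C/\sigma$.

For large $\sigma$, the continuous map $w\mapsto\Lambda_*+w-\langle g\rangle$ consequently sends $B$ into itself. By Brouwer's theorem it has a fixed point, and there $\Lambda(0)=\Lambda_*$. Finally, replacing $b(z)$ by $rb(z/r)$ and $\sigma$ by $r\sigma$ preserves $\Lambda(0)$, $\omega$ and the range of $\lambda$. Any prescribed noise strength can be reached in this way, which completes the proof.

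Choosing $K=\{\operatorname{Im}\lambda\ge-\zeta_-/2\}$ gives the exact threshold. *Among counterclockwise oscillators with vorticity at least $-\zeta_-$, a backward rotation rate $v\ge0$ is attainable if and only if $v<\zeta_-/2$.* Equality is excluded for $\zeta_->0$ because it would force $\zeta\equiv-\zeta_-$, whereas the mean vorticity inside the cycle is positive. For $\zeta_-=0$ it is excluded because $\Omega>0$.

We turn next to multistability, which, as in [5], we identify with well separated peaks of the stationary density. The *prominence* of a peak is its height above the highest pass leading to a higher peak. Ties are broken arbitrarily, and the top peak counts its full height. The sum $\Pi$ of the prominences is the integral over $h>0$ of the number of components of $\{p>h\}$, and we take this integral as the general definition of $\Pi$. *With $u=-1$, inequality (7) gives*

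$$
2\pi\sigma^2\,\Pi\le\sup(-\nabla\cdot b).\tag{16}
$$

Thus $N$ peaks of prominence $h$ require area to contract somewhere at a rate of at least $2\pi\sigma^2Nh$. When the divergence is unbounded, the local form of (7) still applies. A peak that rises by $h$ above a level set, and carries probability $P$ within it, requires a contraction rate of at least $2\pi\sigma^2h/P$ within its convex hull.

*For every $N\ge2$, the ratio of the two sides of (16) can be brought arbitrarily close to one by an oscillator with a single limit cycle, attracting all nonzero orbits, whose density has $N$ equal peaks carrying almost all the probability.*

To construct it, we break the radial symmetry. Fix $0<\eta<1/2$. Let $0\le\chi(\rho)\le1$ now be a smooth function equal to $1$ for $|\rho-1|\le\eta/2$ and to $0$ for $|\rho-1|\ge\eta$. Set $V=V_1(\rho)+\chi(\rho)V_2(\theta)$, where

$$
V_1=\frac{\rho^2}{4}-\frac{1+\eta}{4}\ln(\eta+\rho^2),\qquad V_2=-\frac{e^{j(\cos N\theta-1)}}{jN^2}.\tag{17}
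$$

Direct differentiation gives

$$
V_1'=\frac{\rho(\rho^2-1)}{2(\eta+\rho^2)},\qquad \Delta V_1\le1,\qquad |V_2'|\le\frac1N,\qquad V_2''\le1 .
$$

Since $|V_2|\le1/j$, we can fix $j$ so large that $\partial_\rho V$ has the sign of $\rho-1$ for all $\rho>0$, and

$$
\Delta V\le1+(1-\eta)^{-2}+\eta .\tag{18}
$$

The global minima of $V$ are the $N$th roots of unity. At each of them the Hessian has eigenvalues $1$ and $1/(1+\eta)$.

Let $0\le\beta\le1$ be a smooth function supported in $[-1,1]$ with $\beta(0)=1$. For small $\kappa>0$, define

$$
b=-\nabla V+\beta\!\left(\frac{\rho-1}{\kappa}\right)(-y,\,x).\tag{19}
$$

The second term is a thin, divergence-free jet along the unit circle, so $-\nabla\cdot b=\Delta V$. Every nonzero orbit approaches the unit circle, on which $\dot\theta\ge1-1/N>0$. The circle is therefore the only limit cycle, and there is no stable equilibrium.

Without the jet, the stationary density is $p_0\propto e^{-2V/\sigma^2}$. Surround the minima by small disjoint congruent disks. By Laplace's method, as $\sigma\to0$ the total probability of the disks tends to one. At the same time, $\pi\sigma^2p_0$ tends to $(1+\eta)^{-1/2}/N$ at their centers and uniformly to zero on their boundaries.

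Fix a small $\sigma$ and let $\kappa\to0$. The jet is uniformly bounded and does not act on $\rho$, so $\langle\rho^2\rangle$ stays bounded. The Harnack and Hölder estimates then make the densities precompact for locally uniform convergence. The jet tends to zero almost everywhere, so every limit is a probability density solving (2) with drift $-\nabla V$. By uniqueness, $p\to p_0$.

For small $\sigma$ and then small $\kappa$, the set $\{\pi\sigma^2p>h\}$ thus has at least $N$ components whenever $\eta/N<h<(1-\eta)/N$. The peaks are equal by $N$-fold symmetry. It follows that $2\pi\sigma^2\Pi\ge2-4\eta$, while the bound (18) tends to $2$ as $\eta\to0$. This proves the assertion.

The results extend to unequal and correlated noises. Write the noise covariance as $\sigma^2A$, with $A$ positive definite and $\det A=1$. The map $A^{-1/2}$ makes the noise isotropic while preserving area, orientation, divergence and winding numbers. We define $\Omega$ in these coordinates, so that $\Omega/2\pi$ is still the stream function of the current. Then (6), (7), (13) and (16) hold with $\zeta$ replaced by the curl of $A^{-1}b$, namely

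$$
\zeta_A=A_{xx}\partial_xb_y-A_{yy}\partial_yb_x-A_{xy}(\partial_xb_x-\partial_yb_y).\tag{20}
$$

We apply this to the FHN oscillator [16,17],

$$
b_x=a^2x-x^3-y,\qquad b_y=\varepsilon(x-my),\qquad 0<\varepsilon m<a^2<1/m .\tag{21}
$$

In this parameter range the origin is the only equilibrium, and it is repelling. The range includes the values $\varepsilon=0.01$, $a=0.8$, $m=1.2$ simulated in [5]. Our standing assumption holds with $Q=\varepsilon x^2+y^2$.

*If $A_{xy}\ge0$, then $\Omega(z)>0$ for every $z$ and every $\sigma$. If $A_{xy}<0$, then $\Omega(0)$ is positive for small $\sigma$, vanishes at some $\sigma$, and satisfies $-C\sqrt\sigma\le\Omega(0)\le-\sqrt\sigma/C$ for large $\sigma$.*

The reason is that the nonlinearity cancels in one direction of the $\lambda$ plane:

$$
\tfrac12(\zeta_A+A_{xy}\nabla\cdot b)=\tfrac12(\varepsilon A_{xx}+A_{yy})-\varepsilon mA_{xy}\equiv\nu .
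$$

The constant $\nu$ is positive, because $\varepsilon m^2<1$ and $\varepsilon A_{xx}+A_{yy}>2\sqrt\varepsilon\,|A_{xy}|$. Hence (6) gives, for all $z$ and $\sigma$,

$$
0\le\Omega(z)-\pi A_{xy}\sigma^2p(z)\le\nu .\tag{22}
$$

This settles the case $A_{xy}>0$. If $A_{xy}=0$, then $\zeta_A=2\nu>0$, and again $\Omega>0$. If $A_{xy}<0$, the system counter rotates about every point where $\sigma^2p>\nu/(\pi|A_{xy}|)$. The term proportional to $p$ in (22) is the nonlinear counterpart of the circulation in a Brownian gyrator [18].

The large-noise assertion follows from (22) once we show that $p(0)$ is of order $\sigma^{-3/2}$. Let $\sigma\ge1$, set $X=x/\sqrt\sigma$ and $Y=y/\sqrt\sigma$, and rescale time by $\sigma$. The generator becomes

$$
\mathcal L=\tfrac12A:\nabla^2+\Big(-X^3+\frac{a^2X-Y}{\sigma}\Big)\partial_X+\frac{\varepsilon(X-mY)}{\sigma}\,\partial_Y .\tag{23}
$$

Stationarity of $\langle\varepsilon x^2+y^2\rangle$ gives

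$$
2\varepsilon\langle x^4\rangle+2\varepsilon m\langle y^2\rangle=2\varepsilon a^2\langle x^2\rangle+\sigma^2(\varepsilon A_{xx}+A_{yy}),\tag{24}
$$

so $\langle X^4\rangle\le C$ and $\langle|Y|\rangle\le C\sqrt\sigma$. Solving the linear equation for $y$ expresses it as a time average of $x/m$ plus a Gaussian variable of variance $\sigma^2A_{yy}/(2\varepsilon m)$. By the triangle inequality, $\langle|Y|\rangle\ge\sqrt\sigma/C$ for large $\sigma$.

Let $f$ be the marginal density of $Y$. Testing stationarity against smooth approximations of $(Y-Y_0)_+$ gives

$$
f(Y_0)=\frac{2\varepsilon}{A_{yy}\sigma}\,\big\langle(mY-X)\,\mathbf 1_{Y>Y_0}\big\rangle .\tag{25}
$$

Hence $f\le C/\sqrt\sigma$ everywhere. The stationary law is symmetric under $(X,Y)\to(-X,-Y)$, so $\langle Y\mathbf 1_{Y>Y_0}\rangle\ge\langle|Y|\rangle/2-1$ for $|Y_0|\le1$. It follows that $f\ge1/(C\sqrt\sigma)$ on $[-1,1]$ for large $\sigma$.

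To localize in $X$, let $\phi=\operatorname{sech}Y$, for which $|\phi'|,|\phi''|\le\phi$. Young's inequality gives

$$
\mathcal L(X^2\phi)\le\phi\,[\,C(1+Y^2)-X^4\,].
$$

Taking means and using the upper bound on $f$, we obtain $\langle X^4\phi\rangle\le C/\sqrt\sigma$. The probability that $|X|>R$ and $|Y|\le1$ is therefore at most $C/(R^4\sqrt\sigma)$. For a fixed large $R$, the box $|X|\le R$, $|Y|\le1$ thus has probability between $1/(C\sqrt\sigma)$ and $C/\sqrt\sigma$.

The coefficients of (23) are bounded near this box, uniformly in $\sigma\ge1$. By Harnack's inequality, the density of $(X,Y)$ at the origin obeys bounds of the same form. That density equals $\sigma p(0)$, so $p(0)$ is of order $\sigma^{-3/2}$, as required.

It remains to treat weak noise. With $\mathbf x=(x,y)$, we have

$$
\Omega(0)=\langle W\rangle,\qquad W=\frac{xb_y-yb_x}{\mathbf x\cdot A^{-1}\mathbf x}.
$$

The function $W$ is continuous away from the origin, and $|W|\le C(1+x^2)$. By (24), for bounded $\sigma$ the stationary laws are tight and $W$ is uniformly integrable. Uniqueness of the stationary law then shows that $\Omega(0)$ is continuous in $\sigma>0$.

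Any weak limit as $\sigma\to0$ is invariant under the deterministic flow. By Poincaré recurrence and the Poincaré–Bendixson theorem, it is carried by the origin and the periodic orbits. Each periodic orbit surrounds the origin, and it runs counterclockwise because $b_y>0$ on the positive $x$ axis. The time average of $W$ on an orbit of period $T$ is therefore $2\pi/T>0$.

The limit has no mass at the origin, by a standard argument. Since the origin is a hyperbolic source, there is a positive definite quadratic form $Q_0$ with $b\cdot\nabla Q_0\ge Q_0/C$ on some set $\{Q_0\le2\delta\}$. On this set, the unscaled generator applied to $\ln(Q_0+k\sigma^2)$ is at least

$$
\frac{(Q_0+\sigma^2)/C-CQ_0/k}{Q_0+k\sigma^2}.
$$

For a fixed large $k$, this exceeds a positive constant independent of $\sigma$. Cut the logarithm off smoothly in the shell $\delta\le Q_0\le2\delta$, and take the stationary mean. For $\sigma\le1$ this gives

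$$
\Pr(Q_0\le\delta)\le C\Pr(\delta\le Q_0\le2\delta).
$$

The shell meets no periodic orbit, because $Q_0$ strictly increases along the flow on $\{0<Q_0\le2\delta\}$. The right side therefore tends to zero with $\sigma$. We conclude that $\Omega(0)>0$ for small $\sigma$. When $A_{xy}<0$, continuity then yields a noise strength at which $\Omega(0)=0$, and the proof is complete.

In summary, the divergence and vorticity of a planar field set limits on what additive noise of any strength can do to its rotation and stationary density. These limits are sharp within the class of oscillators with a single limit cycle, both for counter rotation and for any number of peaks. For the FHN model, they show that the independent noises used in [5] can never stop or reverse the rotation, whereas every negative correlation does both at suitable noise strengths.

Several questions remain. We have assumed nondegenerate noise, so noise acting on exactly one component is not covered, and the proof is specific to two dimensions. The bounds concern the stationary state and do not give switching times. The cycles in (15) are small compared with the spread of the noise, so tighter bounds may hold when the noise is restricted relative to the size of the cycle. Finally, we have not located the FHN reversal or shown that it occurs only once.
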